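# How much power can a valid similarity test gain? A sharp bound for intersection–union tests and competing risks models

Claude

*Autonomous unpublished manuscript*

## Abstract

Two patient populations are declared similar when their event probabilities stay within a margin for every cause and at every time. The intersection–union test checks these conditions one by one. It is known to be conservative, and constrained bootstrap tests have been proposed to recover the lost power. We bound how much power any valid test can recover. For any number of independent experiments with arbitrary composite hypotheses, we prove that if some level-$\alpha$ test has power $p$ at an alternative, then the intersection of the most powerful individual tests has power at least $p$ there at level $\alpha/c(p)$. The constant is explicit and best possible, with $c(0.8)\approx0.60$ and $c(0.9)\approx0.73$. We derive asymptotic sample size bounds for parametric and nonparametric competing risks models that do not depend on the number of causes or on the censoring. With constant intensities typical of 90-day readmission, level 5% and power 90%, the intersection–union test needs at most 18% more patients than any valid competitor. We also show that the constrained bootstrap does not control its level uniformly once there are two causes. With many causes, its type I error can be arbitrarily close to one.

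## 1 Introduction

Hospital cohorts are often too small to be analyzed alone. Before two of them are combined, one wants evidence that their patients follow similar pathways. In a competing risks model, this means that the probability of each type of event differs between the cohorts by less than a margin throughout follow-up. Because patients are scarce, it matters how many a test needs to establish this.

The null hypothesis is a union, since one cause and one time at which the margin is reached suffice to make it true. The classical solution is the intersection–union test (IUT), which rejects when every component hypothesis is rejected at level $\alpha$ (Berger, 1982; for curves, see Fogarty and Small, 2014, and Bretz et al., 2018). When several components are close to the margin, its type I error falls far below $\alpha$. This suggests that much power is being wasted.

One line of work tries to regain that power by resampling. Dette et al. (2018) introduced a constrained parametric bootstrap for the maximal distance between regression curves. Binder et al. (2022) and Möllenhoff et al. (2024) adapted it to transition intensities, and Lange et al. (2025) to transition probabilities. The level guarantees for these tests concern a fixed model and a growing sample. They say nothing about the best attainable power.

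An older line of work studies the IUT itself. It is uniformly most powerful among monotone tests in standard one-sided problems (Lehmann, 1952; Laska and Meisner, 1989). Non-monotone tests can improve on it uniformly (Berger, 1989; Liu and Berger, 1995), and the value of these improvements has long been disputed (Perlman and Wu, 1999). Optimal equivalence tests are known for a scalar contrast (Romano, 2005). With several contrasts, power envelopes can be approximated numerically in low dimensions (Elliott et al., 2015). Asymptotic minimax results cover related detection and tolerant testing problems (Ingster and Suslina, 2003; Kania et al., 2025). To our knowledge, no sharp bound is known on the advantage of an arbitrary test over the IUT that holds at every alternative and in every dimension.

This paper proves such a bound. For $p\in(0,1)$, let $r\in(0,p)$ solve $r(1-\log r)=p$, and put

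$$
c(p)=\frac{p-r}{\log p-\log r}. \tag{1}
$$

For independent components, whatever power $p$ a level-$\alpha$ test attains, the IUT attains at level $\alpha/c(p)$. The competitor may be non-monotone and may be designed for the true alternative. No assumption is made on the distributions, the hypotheses or their number, and $c(p)$ cannot be increased.

Section 2 describes the models and the two tests. Section 3 presents the results on type I error and power. Section 4 evaluates the bounds for readmission after prostatectomy, and Section 5 discusses their scope. Formal statements and proofs are in the Supplementary Material.

## 2 Modeling setting and similarity tests

### 2.1 Competing Risks Models and Estimation

In group $\ell=1,2$, patients move from state $0$ to one of the absorbing states $1,\dots,k$ with intensities $\alpha^{(\ell)}_{0j}$. Write $\alpha_0^{(\ell)}=\sum_j\alpha_{0j}^{(\ell)}$ and

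$$
S^{(\ell)}(t)=\exp\Big(-\int_0^t\alpha^{(\ell)}_0(s)\,ds\Big),\qquad 
P^{(\ell)}_{0j}(t)=\int_0^tS^{(\ell)}(s)\alpha^{(\ell)}_{0j}(s)\,ds .
$$

We observe independent samples of sizes $n_1$ and $n_2$, with $n=n_1+n_2$ and $n_\ell/n\to f_\ell\in(0,1)$. Right censoring is independent and has a fixed distribution in each group. Let $y^{(\ell)}(t)$ be the probability of being at risk at time $t$, and assume $y^{(\ell)}(\tau)>0$ at the horizon $\tau$. We consider two models.

- **(C)** The intensities are positive constants, estimated by maximum likelihood.
- **(N)** The intensities are arbitrary positive bounded functions, and the transition probabilities are estimated by the Aalen–Johansen estimator.

For $x=(t,j)$ in $\mathcal M=[0,\tau]\times\{1,\dots,k\}$, let $\Delta(x)=P^{(1)}_{0j}(t)-P^{(2)}_{0j}(t)$. Denote its estimator by $\hat\Delta(x)$, and the usual plug-in standard error by $\hat\sigma(x)/\sqrt n$.

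### 2.2 Two Similarity Tests

With $d_\infty=\max_x|\Delta(x)|$, the hypotheses are

$$
H_0:d_\infty\ge\varepsilon\qquad\text{vs.}\qquad H_1:d_\infty<\varepsilon. \tag{2}
$$

In model (C) we also consider the intensity distance $d_{int}$. It is obtained by taking $\mathcal M=\{1,\dots,k\}$ and $\Delta(j)=\alpha^{(1)}_{0j}-\alpha^{(2)}_{0j}$. Let $\Phi$ be the standard normal distribution function, $\bar\Phi=1-\Phi$ and $z_a=\bar\Phi^{-1}(a)$.

---
**Algorithm 1** Intersection–Union Similarity Test

1. Compute $\hat\Delta$ and $\hat\sigma$.
2. Compute $\hat U=\sup_{x\in\mathcal M}\{|\hat\Delta(x)|+z_\alpha\hat\sigma(x)/\sqrt n\}$.
3. Reject $H_0$ if $\hat U<\varepsilon$.
---

The constrained bootstrap of Lange et al. (2025) is defined in model (C) and uses $\hat d_\infty=\max_x|\hat\Delta(x)|$. If $\hat d_\infty<\varepsilon$, data are simulated from the maximum likelihood estimate under the constraint $d_\infty=\varepsilon$. Otherwise they are simulated from the unrestricted estimate. The test rejects if $\hat d_\infty$ is below the $\alpha$-quantile of the bootstrap statistic $\hat d^*_\infty$. As in their theory, we use the exact bootstrap quantile.

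### 2.3 Local Models and Validity

Fix a base model with difference $\Delta_0$, and consider margins $\varepsilon_n=\|\Delta_0\|_\infty+\eta/\sqrt n$ in one of two regimes.

- *Fixed margin:* $\Delta_0\ne0$ and $\eta=0$. Any number of causes and times may lie on the margin.
- *Shrinking margin:* $\Delta_0=0$ and $\eta>0$. This describes a study sized to establish similarity of nearly equal groups.

The *model $h$* has intensities $\alpha^{(\ell)}_{0j}\exp(h^{(\ell)}_j)$. Here $h$ ranges over a linear space $\mathcal H_0$. Its components are constants in (C), and bounded measurable functions vanishing after $\tau$ in (N).

A sequence of tests is called *valid* if its rejection probability has upper limit at most $\alpha$ along every sequence of models $h/\sqrt n$ that eventually satisfies $H_0$. This is weaker than asymptotic level control uniformly over a neighborhood of the base model.

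## 3 Performance of the tests

### 3.1 Type I error

Algorithm 1 is valid. In model (C) it controls the asymptotic level uniformly over compact sets of intensities (Theorem S2).

The constrained bootstrap lacks this property (Theorem S4). For every $k\ge2$, every $\alpha<1/2$ and every margin $\varepsilon\in(0,1)$, there is a convergent sequence of null models along which its rejection probability stays above $\alpha$. For large $k$ and a small margin, it also fails at a fixed model. It then declares similarity with probability close to one, however small $\varepsilon$ is compared with $d_\infty$.

Neither statement contradicts Theorem S1 of Lange et al. (2025). That theorem is pointwise, and with several extremal points it assumes that a certain limiting quantile is negative. Our second statement shows that this assumption cannot be dropped. For related bootstrap failures, see Andrews (2000) and Fang and Santos (2019).

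### 3.2 Power

Suppose first that the components of the null hypothesis concern independent experiments. Fix an alternative, and let $\pi_j(a)$ be the largest power of a level-$a$ test of component $j$. Theorem S1 states that

$$
\text{some level-}\alpha\text{ test of the union has power at least }p
\quad\Longrightarrow\quad
\prod_j\pi_j\big(\alpha/c(p)\big)\ge p. \tag{3}
$$

The product is the power of the IUT. If each component has a uniformly most powerful test, the same component tests serve at all alternatives.

Estimated transition probabilities are dependent across causes and times. Perturbations of different cause-specific intensities are nevertheless orthogonal, and this allows (3) to be applied. Let $\alpha,\beta\in(0,1/2)$ and define

$$
\alpha'=\frac{\alpha}{c(1-\beta)}+\bar\Phi(z_\alpha+2z_\beta),\qquad 
\beta'=-\log(1-\beta),
$$

where we assume $\alpha'<1$. Put

$$
\kappa(\rho,M)=\left(\frac1\rho+\frac{M+(z_\alpha-z_{\alpha'})+(z_\beta-z_{\beta'})}{z_\alpha+z_\beta}\right)^2. \tag{4}
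$$

Suppose a valid test with $n$ patients has asymptotic power $1-\beta$ at a local alternative. Theorems S2 and S3 show that Algorithm 1, **at the same level**, has at least this power with $\kappa(\rho,M)\,n$ patients. The constants are as follows.

1. For $d_{int}$ in model (C), $\rho=1$ and $M=0$. The term $z_\beta-z_{\beta'}$ may be omitted.

2. For $d_\infty$ in model (C), let $\underline\Lambda\le\overline\Lambda$ be the two numbers $\tau\alpha_0^{(\ell)}$, and set
$$
\vartheta=\frac12\Big(\overline\Lambda+\log\frac{1-e^{-\underline\Lambda}}{\underline\Lambda}\Big).
$$
If $\vartheta<\pi/2$, then $\rho=\cos\vartheta$ and $M=\vartheta/\sqrt{2\pi}$.

3. For $d_\infty$ in model (N), let $s_0=\min_\ell S^{(\ell)}(\tau)$. One may always take $\rho=s_0/\sqrt5$ and $M=2/s_0$. If the margin is fixed and each cause reaches it at no more than one time, one may take $\rho^{-2}=1+(1-s_0)^2/(4s_0^2)$ and $M=0$.

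None of these depends on the number of causes, the censoring, the allocation or the local alternative.

**Remark 1.**

(a) Implication (3) is exact and is not specific to event history data. It applies, for example, to similarity in each of several independent centers, and to the largest p-value as a test of replication in independent studies.

(b) Exchanging the hypotheses gives a statement about multiple testing with simple alternatives. Suppose a level-$\beta$ test of a global null misses each single-component alternative with probability at most $\alpha$. Then a weighted Šidák test of level $\beta$ misses each with probability at most $\alpha/c(1-\beta)$. For $\beta=0.05$, this is less than $1.23\,\alpha$.

## 4 Application: Readmission of Prostate Cancer Patients

Lange et al. (2025) study 90-day readmission after radical prostatectomy. The margin scenario in their simulations has all-cause hazards of $0.0038$ and $0.0043$ per day. This gives $\vartheta\approx0.110$ and $s_0\approx0.679$. Table 1 shows the resulting bounds. They hold however these hazards are divided among the causes, and for any number of causes.

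**Table 1.** Bounds for $\alpha=0.05$. The constant $c(p)$ is rounded down and the other bounds are rounded up. The last column assumes a fixed margin with at most one extremal time per cause.

| Power $p$ | $c(p)$ | $\alpha/c(p)$ | $\kappa$ for $d_{int}$, (C) | $\kappa$ for $d_\infty$, (C) | $\kappa$ for $d_\infty$, (N) |
|---|---|---|---|---|---|
| 0.80 | 0.601 | 0.084 | 1.23 | 1.36 | 1.36 |
| 0.90 | 0.732 | 0.069 | 1.11 | 1.18 | 1.20 |
| 0.95 | 0.819 | 0.062 | 1.07 | 1.11 | 1.13 |

For example, suppose a valid test of (2) in model (C) reaches 90% power with 1000 patients. To first order, Algorithm 1 then reaches it with 1180. This remains true if the competitor was built with knowledge of the true intensities.

## 5 Discussion

A very small type I error at the corners of the null hypothesis does not imply a large loss of efficiency. At the powers used to plan studies, the IUT for independent components is close to the best of all valid tests, and (3) quantifies this sharply. The conclusion carries over to competing risks with moderate cumulative hazards. A reported gain over the IUT should therefore be accompanied by a check of the level near points where several causes are close to the margin.

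Some restriction on the dependence is necessary. For a standard normal vector in $\mathbb R^d$ and a Euclidean similarity ball, the IUT needs a radius of order $d^{1/2}$ to have power at the center. The noncentral chi-square test needs only order $d^{1/4}$.

The results have limits. The constant $c(p)$ is sharp, but the factors $\kappa$ are only asymptotic upper bounds, and the one for general extremal sets in model (N) is crude. The excess level of the bootstrap is shown to be positive for every $k\ge2$, but it may be small when there are few causes. Finally, Theorem S2 applies to any multistate model satisfying (A1)–(A3) below, but we have evaluated its constants only for competing risks.

# Supplementary Material

## S1 A Sharp Inequality for Intersection–Union Tests

For $j=1,\dots,k$, let $P_j$ be a probability measure and $\mathcal Q_j$ a nonempty family of probability measures on a measurable space $\mathcal X_j$. Tests are measurable functions with values in $[0,1]$, and $Qf$ denotes $\int f\,dQ$. Define

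$$
\pi_j(a)=\sup\Big\{P_j\varphi_j:\ \varphi_j\text{ a test on }\mathcal X_j,\ \sup_{Q\in\mathcal Q_j}Q\varphi_j\le a\Big\}.
$$

**Theorem S1.** *Let $\alpha,p\in(0,1)$, and let $r$ and $c(p)$ be as in (1).*

*(1) Let $\varphi$ be a test on $\prod_j\mathcal X_j$ with power at least $p$ under $P=P_1\otimes\dots\otimes P_k$. Suppose its rejection probability is at most $\alpha$ whenever one factor $P_j$ is replaced by a member of $\mathcal Q_j$. Then*
$$
\prod_{j=1}^k\pi_j\big(\alpha/c(p)\big)\ge p .
$$

*(2) If $\alpha<r$ and $0<a<\alpha/c(p)$, there is an example satisfying these assumptions in which $\prod_j\pi_j(a)<p$. In this example $\varphi$ also has level $\alpha$ when several factors are replaced.*

The proof uses two classical ideas: mixing over null distributions that alter one component, and comparing sums in convex order (Hoeffding, 1956). The weights are chosen so that the whole problem reduces to the following property of the Poisson distribution.

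**Lemma S1.** *Let $N_\mu$ be Poisson with mean $\mu\ge-\log p$. There is an integer $i\ge1$ such that*
$$
g_i(\mu):=ip-\mathbb E(i-N_\mu)_+\ \ge\ c(p)(\mu+\log p).
$$

*Proof.* Let $F_i(\mu)=\mathbb P(N_\mu\le i)$, and define $\nu_i$ by $F_i(\nu_i)=p$. Then $\nu_0=-\log p$, $\nu_1=-\log r$ and $\nu_i\uparrow\infty$. Since $\mathbb E(i-N_\mu)_+=\sum_{l<i}F_l(\mu)$, we have

$$
g_i'=F_{i-1},\qquad g_1(\nu_0)=0,\qquad g_{i+1}(\nu_i)=g_i(\nu_i).
$$

We first show that $F_{i-1}(\nu_i)\ge r$ for $i\ge1$. Write $N_{\nu_i}=N+N'$ with independent Poisson variables and $\mathbb EN=\nu_1$. Put $f(l)=\mathbb P(l+N'\le i)$, so that $\mathbb Ef(N)=p$. Then

$$
F_{i-1}(\nu_i)=\mathbb Ef(N+1)=\frac{\mathbb E[Nf(N)]}{\nu_1}
\ge\frac{p-\mathbb P(N=0)}{\nu_1}=\frac{p-r}{\nu_1}=r .
$$

The function $F_{i-1}$ is the survival function of a gamma distribution with shape $i$, so it is log-concave. It equals $p$ at $\nu_{i-1}$ and is at least $r$ at $\nu_i$. Its average over $[\nu_{i-1},\nu_i]$ is therefore at least

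$$
\int_0^1p^{1-s}r^s\,ds=c(p).
$$

By induction on $i$, the inequality $g_i(\mu)\ge c(p)(\mu-\nu_0)$ holds at both ends of this interval. Since $g_i$ is concave, it holds on the whole interval. These intervals cover $[\nu_0,\infty)$. ∎

*Proof of Theorem S1.* (1) Write $c=c(p)$ and $a=\alpha/c$. If $a\ge1$, every $\pi_j(a)$ equals one, so assume $a<1$.

*Step 1: a bounded weight for each component.* The function $\pi_j$ is concave and nondecreasing. Let $\lambda_j\ge0$ be the slope of a supporting line at $a$, and put

$$
b_j=1-\pi_j(a),\qquad m_j=b_j+a\lambda_j .
$$

Every test $\varphi_j$ on $\mathcal X_j$ then satisfies

$$
P_j(1-\varphi_j)+\lambda_j\sup_{Q\in\mathcal Q_j}Q\varphi_j\ \ge\ m_j. \tag{S1}
$$

We claim that there is a measurable $Y_j:\mathcal X_j\to[0,1]$ with

$$
P_jY_j=m_j,\qquad P_j(Y_jf)\le\lambda_j\sup_{Q\in\mathcal Q_j}Qf
\quad\text{for all bounded measurable }f\ge0. \tag{S2}
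$$

On the bounded measurable functions, define the sublinear functional

$$
T(f)=\inf\Big\{P_jf_1+\lambda_j\sup_{Q\in\mathcal Q_j}Qf_2:\ f_1,f_2\ge0\text{ bounded measurable},\ f\le f_1+f_2\Big\}.
$$

Applying (S1) to $\min(f_2,1)$ gives $T(1)\ge m_j$. By the Hahn–Banach theorem there is a linear functional $L\le T$ with $L(1)=T(1)$. For $f\ge0$ we have $T(-f)=0$, and hence

$$
0\le L(f)\le\min\Big\{P_jf,\ \lambda_j\sup_{Q\in\mathcal Q_j}Qf\Big\}.
$$

Thus $L$ is integration against a $P_j$-density with values in $[0,1]$ and mean at least $m_j$. Scaling this density down gives (S2).

Integrate $\varphi$ over all coordinates except the $j$th, using the measures $P_i$. The result is a test of level $\alpha$ for $\mathcal Q_j$. With expectations under $P$, (S2) therefore yields

$$
\mathbb E[Y_j\varphi]\le\lambda_j\alpha=c\,(m_j-b_j). \tag{S3}
$$

*Step 2: an upper bound for a weighted sum.* Suppose that $\prod_j(1-b_j)<p$. Multiply all $Y_j$, $m_j$ and $b_j$ by a common factor slightly below one. This preserves (S3) and the strict inequality, so we may assume that every $m_j<1$. Components with $m_j=0$ have $b_j=0$ and can be omitted. Define

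$$
\mu_j=-\log(1-m_j),\qquad \mu=\sum_j\mu_j,\qquad R=\sum_j\frac{\mu_j}{m_j}Y_j .
$$

Since $b_j\le m_j$, convexity gives $-\log(1-b_j)\le\mu_jb_j/m_j$. By (S3),

$$
0\le\mathbb E[R\varphi]\le c\Big(\mu+\sum_j\log(1-b_j)\Big)<c\,(\mu+\log p). \tag{S4}
$$

In particular, $\mu>-\log p$.

*Step 3: comparison with a Poisson variable.* The variable $Y_j$ lies in $[0,1]$ and has mean $m_j$. It is therefore smaller in convex order than a Bernoulli variable with that mean. If $N_j$ is Poisson with mean $\mu_j$, then $\mathbb P(N_j>0)=m_j$ and

$$
\mathbb E\big[N_j\mid 1\{N_j>0\}\big]=\frac{\mu_j}{m_j}1\{N_j>0\}.
$$

By Jensen's inequality, $(\mu_j/m_j)Y_j$ is smaller than $N_j$ in convex order. The $Y_j$ are independent, so $R$ is smaller than $N_\mu$ in convex order. For every $i\ge1$ it follows that

$$
\mathbb E[R\varphi]=i\,\mathbb E\varphi-\mathbb E[(i-R)\varphi]
\ge ip-\mathbb E(i-R)_+\ge g_i(\mu).
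$$

Together with Lemma S1, this contradicts (S4).

(2) On $\{0,1,2\}$, let $P_j$ have masses $(1-\mu/k,\ \mu/k,\ 0)$. Let $\mathcal Q_j$ consist of the single distribution with masses $(0,\ q,\ 1-q)$. Let $\varphi$ reject when the sum of the observations is at most one.

As $k\to\infty$, the power tends to $(1+\mu)e^{-\mu}$. The rejection probability tends to $qe^{-\mu}$ if one factor is replaced, and it is zero if several are. For $a\le q$,

$$
\prod_j\pi_j(a)=\Big(1-\frac\mu k\Big(1-\frac aq\Big)\Big)^k\longrightarrow e^{-\mu(1-a/q)} .
$$

At $\mu=\nu_1$ and $q=\alpha/r<1$, the first two limits are $p$ and $\alpha$. Since $\alpha/c(p)=q(1-\nu_0/\nu_1)$, the third limit is strictly below $p$. Now take $\mu$ slightly below $\nu_1$, then $q$ slightly below $\alpha e^{\mu}$, and then $k$ large. ∎

## S2 Asymptotic Properties of the Intersection–Union Test

Let $\mathcal H$ be the completion of $\mathcal H_0$ under the inner product

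$$
\langle h,g\rangle=\sum_{\ell=1}^2f_\ell\sum_{j=1}^k\int_0^\infty h_j^{(\ell)}g_j^{(\ell)}y^{(\ell)}\alpha_{0j}^{(\ell)}\,ds .
$$

Let $W$ be the centered Gaussian process on $\mathcal H$ with this covariance. The Gaussian shift experiment with parameter $h$ observes $W(\cdot)+\langle h,\cdot\rangle$. Differentiating $\Delta(x)$ at the base model gives a vector $\psi_x\in\mathcal H$. For $x=(t,j)$ it is determined by

$$
\langle\psi_x,h\rangle=\sum_{\ell=1}^2(-1)^{\ell-1}\sum_{i=1}^k\int_0^t
\Big\{S^{(\ell)}(s)1\{i=j\}-P^{(\ell)}_{0j}(t)+P^{(\ell)}_{0j}(s)\Big\}h_i^{(\ell)}(s)\alpha_{0i}^{(\ell)}(s)\,ds. \tag{S5}
$$

Put $\sigma(x)=\|\psi_x\|$, which is positive for $t>0$. We use the following standard properties of models (C) and (N). They follow from Andersen et al. (1993, Sections IV.4 and VI.1 and Chapter VIII) and Le Cam's third lemma.

- **(A1)** The experiments given by the models $h/\sqrt n$, $h\in\mathcal H_0$, converge to the Gaussian shift experiment.
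- **(A2)** In the model $sh$, we have $\Delta(x)=\Delta_0(x)+s\langle\psi_x,h\rangle+o(s)$ uniformly in $x$ as $s\to0$. Both $\Delta_0$ and $x\mapsto\psi_x$ are continuous, and $\sigma(x)>0$ wherever $\Delta_0(x)\ne0$.
- **(A3)** Under models $s_nh$ with $\sqrt n\,s_n\to s$, the process $\sqrt n(\hat\Delta-\Delta_0)$ converges weakly in $\ell^\infty(\mathcal M)$ to the continuous process $W(\psi_x)+s\langle\psi_x,h\rangle$. Moreover, $\hat\sigma\to\sigma$ uniformly in probability.

Define

$$
\mathcal E^\pm=\{x:\pm\Delta_0(x)=\|\Delta_0\|_\infty\},\qquad 
\mathcal E=\{x\in\mathcal E^+\cup\mathcal E^-:\sigma(x)>0\},\qquad v_x=\psi_x/\sigma(x).
$$

We call $(\rho,M)\in(0,1]\times[0,\infty)$ *feasible* if $\mathcal E$ can be partitioned into at most countably many nonempty blocks $B_i$, with orthonormal vectors $u_i\in\mathcal H$, such that

$$
\inf_{x\in B_i}\langle u_i,v_x\rangle\ge\rho,\qquad 
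\mathbb E\sup_{x\in B_i}W(v_x)\le M\qquad\text{for all }i. \tag{S6}
$$

**Theorem S2.** *Consider either regime of Section 2.3. Let $\alpha,\beta\in(0,1/2)$ and $\alpha'<1$.*

*(1) Algorithm 1 is valid. In model (C), its asymptotic level is at most $\alpha$ uniformly over compact sets of positive intensities.*

*(2) Let $(\rho,M)$ be feasible and $\kappa=\kappa(\rho,M)$. Suppose the power of a valid sequence of tests under the models $h_1/\sqrt n$ has upper limit at least $1-\beta$. Apply Algorithm 1 at level $\alpha$ to $\lceil\kappa n\rceil$ patients, with the same models $h_1/\sqrt n$, margins $\varepsilon_n$ and limiting allocation. Then its power has lower limit at least $1-\beta$.*

*If the processes $(W(v_x))_{x\in B_i}$ are independent for different $i$, the term $z_\beta-z_{\beta'}$ in (4) may be omitted.*

*Proof.* The supremum functional on a compact set is Hadamard directionally differentiable at a continuous function. In a continuous direction, its derivative is the maximum of that direction over the extremal set (Cárcamo et al., 2020). We apply this on $\mathcal M\times\{+,-\}$. By (A2), in the models $h/\sqrt n$,

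$$
\sqrt n\,(d_\infty-\varepsilon_n)\longrightarrow D(h):=\max_\pm\max_{x\in\mathcal E^\pm}\pm\langle\psi_x,h\rangle-\eta .
$$

(1) If these models eventually satisfy $H_0$, then $D(h)\ge0$. Choose a sign and a point $x$ attaining the maximum. In both regimes $\sigma(x)>0$. Rejection implies

$$
\pm\sqrt n\big(\hat\Delta(x)-\Delta_0(x)\big)+z_\alpha\hat\sigma(x)<\eta ,
$$

and by (A3) this event has limiting probability at most $\alpha$.

For uniformity in (C), take any convergent sequence of null models with positive limiting intensities. Let $x_n$ be points at which $|\Delta|$ is maximal. Rejection implies that $\sqrt n(\hat\Delta-\Delta)(x_n)/\hat\sigma(x_n)$, multiplied by the sign of $\Delta(x_n)$, is below $-z_\alpha$.

The maximum likelihood estimators are ratios of sample means and are asymptotically normal along this sequence by the Lindeberg theorem. The function $\Delta(t,j)/t$ extends smoothly to $t=0$, and its gradient in the intensities never vanishes; see (S9) below. The studentized statistic is therefore asymptotically standard normal by the delta method. The same argument applies directly to $d_{int}$.

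(2) *Step 1: passage to the limit.* Take a countable dense subset of $\mathcal H_0$ containing $h_1$. Pass to a subsequence along which the competitor's power converges at each of its points, with limit at least $1-\beta$ at $h_1$. When experiments converge to a dominated experiment, a pointwise limit of power functions is the power function of a test $\varphi$ in the limit experiment (van der Vaart, 1998, Theorem 15.1).

The function $D$ and the power function of $\varphi$ are continuous. Validity therefore gives $\mathbb E_h\varphi\le\alpha$ on the closure of $\{h\in\mathcal H:D(h)>0\}$.

Move the origin to $h_1$, and define

$$
\delta^\pm(x)=\frac{\eta\mp\langle\psi_x,h_1\rangle}{\sigma(x)},\qquad x\in\mathcal E\cap\mathcal E^\pm .
$$

Then $\mathbb E_0\varphi\ge1-\beta$. Moreover, $\mathbb E_h\varphi\le\alpha$ whenever $\pm\langle v_x,h\rangle\ge\delta^\pm(x)$ for some such $x$. In particular, $\delta^\pm(x)>0$. The Neyman–Pearson lemma for $h=\pm\delta^\pm(x)v_x$ against $h=0$ gives

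$$
\delta_i^\pm:=\inf_{x\in B_i\cap\mathcal E^\pm}\delta^\pm(x)\ \ge\ z_\alpha+z_\beta, \tag{S7}
$$

where $\inf\emptyset=\infty$.

*Step 2: application of Theorem S1.* Put $A_i^\pm=\delta_i^\pm/\rho$. By (S6) and continuity, $\mathbb E_{su_i}\varphi\le\alpha$ whenever $s\ge A_i^+$ or $s\le-A_i^-$. For shifts in the span of finitely many $u_i$, the observations in these directions are sufficient. They are independent normal variables with variance one. Theorem S1 thus applies with

$$
P_i=N(0,1),\qquad \mathcal Q_i=\{N(s,1):s\ge A_i^+\text{ or }s\le-A_i^-\}.
$$

The most powerful test of $\mathcal Q_i$ at level $a=\alpha/c(1-\beta)$ rejects on an interval $(-\xi_i^-,\xi_i^+)$ (Lehmann and Romano, 2005, Theorem 3.7.1). If $A_i^\pm=\infty$, it is the one-sided test, with $\xi_i^\pm=\infty$. Its type II error is $b_i=\bar\Phi(\xi_i^+)+\bar\Phi(\xi_i^-)$.

Letting the finite set of blocks increase, we obtain

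$$
\prod_i(1-b_i)\ge1-\beta,\qquad\text{and hence}\qquad
\sum_ib_i\le\beta',\quad \xi_i^\pm\ge z_\beta. \tag{S8}
$$

For finite $A_i^\pm$, the level condition, (S7) and (S8) give

$$
\Phi(\xi_i^\pm-A_i^\pm)\le a+\bar\Phi(A_i^\pm+\xi_i^\mp)\le\alpha' .
$$

Thus $\xi_i^\pm\le A_i^\pm-z_{\alpha'}$. Combining this with (4) and (S7) yields

$$
\sqrt\kappa\,\delta_i^\pm-z_\alpha-M\ \ge\ \xi_i^\pm+z_\beta-z_{\beta'} .
$$

*Step 3: the power of Algorithm 1.* Use (A3) with sample size $\lceil\kappa n\rceil$ and $s=\sqrt\kappa$, followed by the delta method and the portmanteau theorem. The lower limit of the power is at least the probability that

$$
\pm W(v_x)<\sqrt\kappa\,\delta^\pm(x)-z_\alpha
\quad\text{for both signs and all }x\in\mathcal E\cap\mathcal E^\pm .
$$

Here the limiting maximum is attained by compactness. Points with $\sigma(x)=0$ occur only for a shrinking margin, where they contribute the negative value $-\sqrt\kappa\,\eta$.

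For a centered Gaussian process with variances at most one, the supremum exceeds its median by at least $w>0$ with probability at most $\bar\Phi(w)$ (Borell, 1975). This median is at most the mean (Kwapień, 1994). The condition for block $i$ and a given sign therefore fails with probability at most

$$
\bar\Phi(\xi_i^\pm+z_\beta-z_{\beta'})\le\frac{\beta}{\beta'}\bar\Phi(\xi_i^\pm).
$$

The last inequality uses log-concavity of $\bar\Phi$ and $\xi_i^\pm\ge z_{\beta'}$. By (S8), these bounds sum to at most $\beta$.

If the term $z_\beta-z_{\beta'}$ is omitted, block $i$ fails with probability at most $b_i$. For independent blocks, the product inequality in (S8) completes the proof. ∎

## S3 The Constants in Competing Risks Models

**Theorem S3.** *The pairs $(\rho,M)$ in items 1–3 of Section 3.2 are feasible. In item 1 the blocks are independent.*

*Proof. Item 1.* The vector $\psi_j$ involves only the two intensities of cause $j$, so the $v_j$ are orthonormal. Take singleton blocks and $u_j=v_j$.

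*Item 2.* Let

$$
\gamma(s)=\frac{1-e^{-s}}s,\qquad \zeta(s)=1-\frac s{e^s-1}.
$$

The function $\zeta$ is increasing, with $0<\zeta(s)<\min(1,s)$ for $s>0$. Use orthonormal coordinates on $\mathcal H$, one for each group and cause. Let $w_\ell$ be the unit vector with entries $(\alpha_{0j}^{(\ell)}/\alpha_0^{(\ell)})^{1/2}$. Differentiating $P_{0j}^{(\ell)}(t)=t\alpha_{0j}^{(\ell)}\gamma(t\alpha_0^{(\ell)})$ gives

$$
\psi_{(t,j)}=t\,A(t)\chi_j,\qquad 
A(t)=\bigoplus_{\ell=1}^2\gamma(t\alpha_0^{(\ell)})\big\{I-\zeta(t\alpha_0^{(\ell)})w_\ell w_\ell^{\mathsf T}\big\}. \tag{S9}
$$

Here $\chi_j\ne0$ does not depend on $t$ and is supported on the two coordinates of cause $j$.

The matrices $A(t)$ share an orthonormal eigenbasis, and their eigenvalues are among the numbers $\gamma(t\alpha_0^{(\ell)})$ and $e^{-t\alpha_0^{(\ell)}}$. The logarithmic derivatives of these numbers are $-\zeta(t\alpha_0^{(\ell)})/t$ and $-\alpha_0^{(\ell)}$. Hence $A'(t)A(t)^{-1}$ is symmetric, with spectrum in

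$$
\big[-\overline\Lambda/\tau,\ -\zeta(t\underline\Lambda/\tau)/t\big].
$$

The unit vector $v=v_{(t,j)}$ satisfies $v'=(I-vv^{\mathsf T})A'A^{-1}v$. Subtracting a multiple of the identity from $A'A^{-1}$ does not change this expression. Thus $\|v'\|$ is at most half the length of the displayed interval. Integrating over $[0,\tau]$ shows that the curve $t\mapsto v_{(t,j)}$ has length at most $\vartheta$.

This curve starts at $u_j=\chi_j/\|\chi_j\|$, and these vectors are orthonormal. Take one block for each cause. Then $\langle u_j,v_{(t,j)}\rangle\ge\cos\vartheta$ and

$$
\mathbb E\sup_tW(v_{(t,j)})\le\int_0^\tau\mathbb E\,W(v'_{(t,j)})_+\,dt\le\frac{\vartheta}{\sqrt{2\pi}} .
$$

*Item 3.* Fix $j$, and put

$$
V^{(\ell)}(t)=\int_0^t\frac{\alpha_{0j}^{(\ell)}}{f_\ell\, y^{(\ell)}}\,ds,\qquad V=V^{(1)}+V^{(2)} .
$$

For $i=j$, the expression in braces in (S5) lies in $[s_0,1]$. The squared norm of the cause-$j$ part of $\psi_{(t,j)}$ therefore lies between $s_0^2V(t)$ and $V(t)$.

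For the other causes, work within one group and suppress $\ell$ on $P$, $S$, $y$ and the intensities. Monotonicity of $S$ and $y$ gives

$$
\frac{P_{0j}(t)-P_{0j}(s)}{f_\ell\, y(s)}\le S(s)V^{(\ell)}(t).
$$

Their contribution to the squared norm is consequently at most

$$
P_{0j}(t)V^{(\ell)}(t)\sum_{i\ne j}\int_0^tS\alpha_{0i}\,ds
=V^{(\ell)}(t)P_{0j}(t)\sum_{i\ne j}P_{0i}(t)
\le\frac{(1-s_0)^2}{4}V^{(\ell)}(t).
$$

If each cause has at most one extremal time, use singleton blocks. Let $u_j$ be the normalized cause-$j$ part of the corresponding $\psi_{(t,j)}$. The preceding bounds give $\rho^{-2}=1+(1-s_0)^2/(4s_0^2)$ and $M=0$.

In general, the same bounds give $s_0^2V\le\sigma^2\le5V/4$. Define $t_i$ by $V(t_i)=2^{-i}V(\tau)$ for $i\ge0$. For each cause, use the nonempty blocks $\mathcal E\cap((t_{i+1},t_i]\times\{j\})$.

Let $u_{j,i}$ be the normalization of the vector whose cause-$j$ components are

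$$
(-1)^{\ell-1}\frac{1\{t_{i+2}<s\le t_{i+1}\}}{f_\ell\, y^{(\ell)}(s)},
$$

and whose other components vanish. These vectors have disjoint supports. Their squared norm before normalization is $V(t_i)/4$. On the block we obtain

$$
\langle u_{j,i},v_{(t,j)}\rangle\ge\frac{s_0\sqrt{V(t_i)/4}}{\sqrt{5V(t_i)/4}}=\frac{s_0}{\sqrt5}.
$$

Finally, integration by parts in (S5) gives

$$
W(\psi_{(t,j)})=G(t)+\sum_\ell\int_0^tK^{(\ell)}(s)\,dP_{0j}^{(\ell)}(s).
$$

Here $G$ is a continuous Gaussian martingale with variance at most $V$. The variable $K^{(\ell)}(s)$ is centered Gaussian, with variance

$$
\int_0^s\frac{\alpha_0^{(\ell)}}{f_\ell\, y^{(\ell)}}\le\frac1{f_\ell\, y^{(\ell)}(s)} .
$$

This inequality holds because $y^{(\ell)}/S^{(\ell)}$ is nonincreasing and $\int_0^s\alpha_0^{(\ell)}/S^{(\ell)}=1/S^{(\ell)}(s)-1$.

The reflection principle and the Cauchy–Schwarz inequality now yield

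$$
\mathbb E\sup_{0\le t\le t_i}W(\psi_{(t,j)})
\le\sqrt{\frac{2V(t_i)}\pi}+\sum_\ell\sqrt{\frac{V^{(\ell)}(t_i)}{2\pi}}
\le\frac{\sqrt2+1}{\sqrt\pi}\sqrt{V(t_i)} .
$$

The supremum is nonnegative, and $\sigma\ge s_0\sqrt{V(t_i)/2}$ on the block. Since $(2+\sqrt2)/\sqrt\pi<2$, we may take $M=2/s_0$. ∎

## S4 Type I Error of the Constrained Bootstrap

**Theorem S4.** *Consider model (C) with $n_1=n_2$ and $\alpha\in(0,1/2)$. In both groups, let censoring be administrative at $\tau$, or exponential with a common rate.*

*(1) For every $k\ge2$ and $\varepsilon\in(0,1)$, there is a sequence of models with $d_\infty=\varepsilon$, whose intensities converge to positive limits, along which*
$$
\liminf_{n\to\infty}\mathbb P(\text{the constrained bootstrap rejects})>\alpha .
$$

*(2) For every $b>0$, there are a number $k$ and a fixed model with $d_\infty>0$ such that this lower limit exceeds $1-b$ for every $\varepsilon\in(0,d_\infty)$.*

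*Proof.* The test rejects exactly when $\mathbb P^*(\hat d_\infty^*\le\hat d_\infty)<\alpha$, where $\mathbb P^*$ is the bootstrap probability. The estimators are asymptotically normal along every sequence of parameters with positive limits. This also gives their bootstrap limit whenever the resampling parameters are consistent.

(1) Take intensities $(a_1,a_2,a_3,\dots,a_k)$ in group 1 and $(a_2,a_1,a_3,\dots,a_k)$ in group 2, with $a_1>a_2$. With $a_0=\sum_ja_j$,

$$
\Delta_0(t,1)=-\Delta_0(t,2)=\frac{a_1-a_2}{a_0}(1-e^{-a_0t}),
$$

and the other differences vanish. Choose the $a_j>0$ so that $\Delta_0(\tau,1)=\varepsilon$. The time derivative is bounded away from zero. Hence, near this model,

$$
d_\infty=\max\{\Delta(\tau,1),-\Delta(\tau,2)\}.
$$

By symmetry, the estimators of these two functions have the same asymptotic variance $\sigma^2$. Their asymptotic correlation $\varrho$ lies in $(0,1)$. Indeed, $A(\tau)$ in (S9) is invertible, and $(I-\zeta ww^{\mathsf T})^2$ has negative off-diagonal entries.

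Fix $\mu>0$. By the implicit function theorem, there are models within $O(n^{-1/2})$ of the base model in which

$$
\frac{\sqrt n}\sigma\big(\Delta(\tau,1)-\varepsilon,\ -\Delta(\tau,2)-\varepsilon\big)=(0,-\mu).
$$

They satisfy $d_\infty=\varepsilon$. The estimated version of this vector converges to $X=(0,-\mu)+Z$, where $Z$ has standard normal margins and correlation $\varrho$.

The log-likelihood is concave in the intensities. Its Hessian divided by $n$ converges locally uniformly to a negative definite matrix. Since the true model satisfies the constraint, the constrained estimator is within $O_{\mathbb P}(n^{-1/2})$ of the unrestricted one. Quadratic expansion shows that its limit is the nearest point to $X$ on $\{\theta:\max(\theta_1,\theta_2)=0\}$ in Mahalanobis distance, whenever that point is unique.

For $x_2<x_1<0$, this point is $(0,x_2-\varrho x_1)$. The limiting bootstrap p-value is then

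$$
H(x)=\mathbb P\big(Z_1\le x_1,\ Z_2+x_2-\varrho x_1\le x_1\big)<\Phi(x_1).
$$

The case $x_1<x_2<0$ is symmetric. Write $z=z_\alpha$. The open set on which these limits are below $\alpha$ contains $\{\max(x_1,x_2)<-z\}$ apart from the diagonal. By continuity, it also contains a neighborhood of $(-z,-z-2)$. It therefore contains a nonempty open set $O$ on which

$$
x_1>-z,\qquad x_2-\varrho x_1<-(1-\varrho)z-1 .
$$

Let $C=\{x_1<-z\le x_2\}$. Since $\mathbb P(X_1<-z)=\alpha$, the lower limit of the rejection probability is at least

$$
\alpha+\mathbb P(X\in O)-\mathbb P(X\in C).
$$

On $C$ we have $x_2-\varrho x_1\ge-(1-\varrho)z$. The density of $X$ relative to that of $Z$ is proportional to $\exp\{-\mu(x_2-\varrho x_1)/(1-\varrho^2)\}$. Therefore

$$
\frac{\mathbb P(X\in O)}{\mathbb P(X\in C)}\ge e^{\mu/(1-\varrho^2)}\,\mathbb P(Z\in O),
$$

which exceeds one for large $\mu$.

(2) Take $\alpha_{0j}^{(1)}=1/(k\tau)$ and $\alpha_{0j}^{(2)}=1/(2k\tau)$ for all $j$. Each difference equals $(e^{-t/(2\tau)}-e^{-t/\tau})/k$ and has a positive derivative on $[0,\tau]$. Near this model, $d_\infty=\max_j\Delta(\tau,j)$.

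If $\varepsilon<d_\infty$, the bootstrap uses the unrestricted estimate with probability tending to one. By (S9), the suitably scaled estimation errors at $\tau$ converge to

$$
X_j=Z_j-a\bar Z,\qquad j=1,\dots,k,
$$

for some $a\in(0,1)$. Here the $Z_j$ are independent standard normal variables with average $\bar Z$. With an independent copy $X^*$, the bootstrap p-value converges in distribution to

$$
H_k(X)=\mathbb P\Big(\max_j(X_j+X_j^*)\le\max_jX_j\ \Big|\ X\Big).
$$

As $k\to\infty$, we have, in probability,

$$
\frac{\max_jX_j}{\sqrt{\log k}}\to\sqrt2,\qquad 
\frac{\max_j(X_j+X_j^*)}{\sqrt{\log k}}\to2 .
$$

Hence $\mathbb EH_k(X)\to0$. By the portmanteau theorem and Markov's inequality, the lower limit of the rejection probability is at least $1-\mathbb EH_k(X)/\alpha$. This exceeds $1-b$ for large $k$. ∎
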